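# Globally convergent acceleration of Picard iterations for the steady Navier–Stokes equations at every Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson acceleration often makes the Picard iteration for the steady incompressible Navier–Stokes equations (NSE) converge at Reynolds numbers where the Picard and Newton methods fail. The existing convergence theory, however, needs small data or a good initial guess. We give a rule for the mixing coefficients under which neither is needed. For every viscosity, force and initial guess, in two and three dimensions, the accelerated iterates converge superlinearly to a steady solution, even if that solution is singular or not isolated. The number of Picard solves needed to reach a given residual is polynomial in the Reynolds number and independent of the mesh. If all solutions are nonsingular, a bounded depth suffices for global linear convergence. The price is that the coefficients solve a small nonconvex problem in place of a least-squares problem. We also construct periodic flows for which continuation in the Reynolds number takes exponentially many steps.

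## 1. Introduction

The steady NSE on a bounded domain $\Omega\subset\mathbb R^d$, $d=2,3$, with viscosity $\nu$ and force $f$, read
$$
-\nu\Delta u+u\cdot\nabla u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u|_{\partial\Omega}=0 .
$$
The Picard iteration $u_{k+1}=G(u_k)$ freezes the advecting velocity:
$$
-\nu\Delta u_{k+1}+u_k\cdot\nabla u_{k+1}+\nabla p_{k+1}=f,\qquad \nabla\cdot u_{k+1}=0,\qquad u_{k+1}|_{\partial\Omega}=0 .
$$
The role of the Reynolds number is played by $\kappa=M\nu^{-2}\|f\|_{-1}$, where $M$ depends only on $\Omega$. Solutions exist for every $\kappa$, but $G$ is guaranteed to be contractive only for $\kappa<1$.

Anderson acceleration [2, 23] replaces $G(u_k)$ by a combination of earlier Picard iterates. Pollock, Rebholz and Xiao [20] proved that, for $\kappa<1$ and depths one and two, this improves the local rate by the gain of the optimization step. Their experiments showed much more: the accelerated method converged at large Reynolds numbers, from crude initial guesses, when the Picard and Newton iterations both failed.

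Theory has not reached that regime. There are one-step estimates for general depth and for noncontractive maps [9, 19], a related analysis of nonlinear GMRES for the NSE [13], and local rates [7, 16, 22]. Safeguarded variants converge globally for contractive or nonexpansive maps [4, 24]. For the unmodified method, Quartz, Liu and De Sterck [21] showed that depth one converges globally when the Lipschitz constant is below $(3+2\sqrt5)/11$, and that no positive Lipschitz bound suffices at larger depth. For large data, the standard recourse is continuation in the Reynolds number [1].

This paper shows that Picard iterates can always be mixed so that they converge. The main results are as follows.

1. **Global superlinear convergence.** For all data and every initial guess, the iterates of Algorithm 4.1 converge to a solution, with error at most $k^{-\beta k}$ for some $\beta>0$ and all large $k$. No uniqueness, nondegeneracy or bound on the coefficients is assumed (Theorem 4.2).
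2. **Mesh-independent complexity.** Residual $\varepsilon$ is reached after a number of Picard solves that is polynomial in $\kappa$ and $1/\varepsilon$, and polylogarithmic in $1/\varepsilon$ for fixed $\kappa$. For nonsingular problems, the superlinear rate starts after a number of steps polynomial in $\kappa$ and a condition number, and a restarted version needs only polynomial depth (Theorems 4.2 and 4.8).
3. **A lower bound for continuation.** There are periodic flows with data of size polynomial in $n$ for which following the solutions from $\nu=1$ to $\nu=1/2$ takes at least $2^n$ steps (Theorem 5.1).

To our knowledge, no earlier solver for the steady NSE has been shown to have properties 1 and 2. The new mixing step is more expensive than Anderson's. It is a nonconvex problem in at most $k+1$ unknowns, whose cost does not depend on the mesh but is not claimed to be polynomial in $k$.

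Several ingredients have precedents. Small nonlinear Galerkin systems, on spaces chosen in advance, are used in two-level and reduced basis methods [15, 18]. Angle conditions serve as safeguards in [7, 19]. Our volume argument adapts those for greedy algorithms [6, 8] and for superlinear convergence of GMRES [17]. The analytic reduction to finitely many modes goes back to Foias and Temam [10].

Section 2 recalls Anderson acceleration and proves a general volume inequality. Section 3 gives the setting and the properties of the Picard operator. Section 4 states and analyzes the accelerated iteration, and §5 compares it with continuation.

## 2. Anderson acceleration and mixing sequences

Let $G$ map a real Hilbert space $V$ to itself. Write $w(u)=G(u)-u$ and $w_k=w(u_k)$. Anderson acceleration with depth $m$ sets
$$
u_{k+1}=\sum_{j=\max(0,k-m)}^k\alpha_jG(u_j),
$$
where the $\alpha_j$ minimize $\|\sum_j\alpha_jw_j\|$ subject to $\sum_j\alpha_j=1$. For any depth, with or without damping, it produces a sequence of the following kind.

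**Definition 2.1.** A sequence $(u_k)$ is a *mixing sequence* if, for all $k\ge1$,
$$
u_k\in Z_k:=\operatorname{span}\{u_0,G(u_0),\dots,G(u_{k-1})\}.
$$
We denote by $P_k$ the orthogonal projection onto $Z_k$.

For a mixing sequence,
$$
\operatorname{dist}(w_k,Z_k)=\operatorname{dist}(G(u_k),Z_k).\tag{2.1}
$$
A large residual that makes a definite angle with $Z_k$ therefore adds a definite amount of volume to the family $G(u_0),G(u_1),\dots$. Compactness limits this volume. The next lemma makes the limit quantitative, and it takes the place of contractivity in our analysis.

**Lemma 2.2.** Let $g_1,\dots,g_m\in V$, and let $E_1,E_2$ be subspaces of dimensions at most $d_1,d_2$, where $d_1\le d_2\le m$. Suppose that, for each $k$,
$$
\operatorname{dist}(g_k,\operatorname{span}\{g_j:j<k\})\ge\eta,\quad \|g_k\|\le a_0,\quad \operatorname{dist}(g_k,E_1)\le a_1,\quad \operatorname{dist}(g_k,E_2)\le a_2 .
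$$
Then $\eta^m\le 2^m a_0^{d_1}a_1^{d_2-d_1}a_2^{m-d_2}$.

*Proof.* Let $\sigma_1\ge\dots\ge\sigma_m$ be the singular values of the map $\mathbb R^m\to V$ with columns $g_k$. By Gram–Schmidt orthogonalization, $\prod_j\sigma_j\ge\eta^m$. Set $d_0=0$. The Eckart–Young theorem gives $\sum_{j>d_i}\sigma_j^2\le ma_i^2$ for $i=0,1,2$.

Split the indices into three blocks at $d_1$ and $d_2$. If block $i$ has $q\ge1$ elements, the arithmetic–geometric mean inequality bounds its product by $(m/q)^{q/2}a_i^q\le e^{m/(2e)}a_i^q$. Since $e^{3/(2e)}<2$, the result follows. ∎

## 3. The Picard iteration for steady NSE

### 3.1. Mathematical preliminaries

Let $\Omega$ be a bounded Lipschitz domain, $X=H^1_0(\Omega)^d$ and $c=0$. For use in §5 we also allow $\Omega=\mathbb T^3$. Then $X$ consists of the periodic $H^1$ fields of zero mean, and $c\in\mathbb R^3$ is a prescribed mean velocity.

We use the energy inner product $(u,v)=\int\nabla u:\nabla v$ and its norm $\|\cdot\|$, and put $\|c+u\|^2=|c|^2+\|u\|^2$. The $L^p$ norm is $\|\cdot\|_p$ and the dual norm is $\|\cdot\|_{-1}$. Constants denoted by $C$ depend only on $\Omega$. Let
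$$
b^*(u,v,w)=\tfrac12\int(u\cdot\nabla v)\cdot w-\tfrac12\int(u\cdot\nabla w)\cdot v ,
$$
and fix $M$ with $|b^*(u,v,w)|\le M\|u\|\|v\|\|w\|$; see [12]. On the torus, the first argument may include a constant. Put $\omega(v)=(\|v\|_2/\|v\|)^{1/2}$, with $\omega(0)=0$.

**Lemma 3.1.** We have
$$
|b^*(u,v,w)|\le C\min\{\omega(u),\omega(v),\omega(w)\}\,\|u\|\|v\|\|w\|.\tag{3.1}
$$
Every orthonormal family $e_1,\dots,e_m$ in $X$ satisfies
$$
\sum_{k=1}^m\omega(e_k)^4\le Cm^{1/3}.\tag{3.2}
$$
For each $n\ge1$, every closed subspace $V\subset X$ has an orthogonal projection $\Pi_n$ of rank at most $n$ on whose kernel $\omega\le Cn^{-1/6}$.

*Proof.* Interpolation and the Sobolev inequality give $\|v\|_3\le C\omega(v)\|v\|$. Hölder's inequality with $u\in L^3$ then gives the bound with $\omega(u)$. The identity
$$
b^*(u,v,w)=\int(u\cdot\nabla v)\cdot w+\tfrac12\int(\nabla\cdot u)\,v\cdot w
$$
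gives the bound with $\omega(w)$, and skew-symmetry gives the one with $\omega(v)$.

The $L^2$ inner product on $V$ is represented by a compact positive operator. By the min–max principle and Weyl's law, its $j$th eigenvalue is at most $Cj^{-2/d}\le Cj^{-2/3}$. Ky Fan's inequality gives (3.2). For $\Pi_n$ take the projection onto the first $n$ eigenvectors, or the identity if $\dim V\le n$. ∎

### 3.2. Continuous and discrete Navier–Stokes equations

Let $V$ be any closed subspace of $X$. We seek $u\in V$ with
$$
\nu(u,v)+b^*(c+u,u,v)=\langle f,v\rangle\qquad\text{for all }v\in V.
$$
If $V$ is the divergence-free subspace, this is the steady NSE. If $V$ is the discretely divergence-free subspace of an inf-sup stable conforming finite element pair, it is the discrete problem of [20].

Multiply $u$ and $c$ by $M/\nu$, keeping the same names. Define $B(u,v)\in V$ and $\phi\in V$ by $(B(u,v),w)=M^{-1}b^*(u,v,w)$ and $(\phi,w)=M\nu^{-2}\langle f,w\rangle$ for $w\in V$. The problem becomes
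$$
F(u):=u+B(c+u,u)-\phi=0 ,
$$
where $\|\phi\|\le\kappa$, $\|B(u,v)\|\le\|u\|\|v\|$ and $(B(u,v),v)=0$. By Lemma 3.1,
$$
\|(I-\Pi_n)B(u,v)\|\le\gamma_n\|u\|\|v\|,\qquad\gamma_n=Cn^{-1/6}.\tag{3.3}
$$
We denote the solution set by $S$ and fix
$$
R=1+\kappa+|c|,\qquad \eta=\frac1{6R}.
$$
No restriction is placed on $\kappa$.

### 3.3. Properties of the Picard solution operator

By the Lax–Milgram theorem, the Picard operator is well defined by
$$
G(u)+B(c+u,G(u))=\phi .\tag{3.4}
$$
Subtracting two such equations gives
$$
G(u)-G(v)=-B(c+u,G(u)-G(v))-B(u-v,G(v)).\tag{3.5}
$$
Testing (3.4) with $G(u)$ and (3.5) with $G(u)-G(v)$ yields
$$
\|G(u)\|\le\kappa,\qquad \|G(u)-G(v)\|\le\kappa\|u-v\|.\tag{3.6}
$$
Also $F(u)=-w(u)-B(c+u,w(u))$. Hence, for $\|u\|\le R$,
$$
(F(u),w(u))=-\|w(u)\|^2,\qquad \|w(u)\|\le\|F(u)\|\le3R\|w(u)\|.\tag{3.7}
$$
By (3.3) and (3.4), $G$ maps the ball of radius $\kappa$ into a relatively compact subset of itself. Schauder's theorem shows that $S$ is nonempty, and all of $S$ lies in that ball.

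The next lemma describes the points with small residual.

**Lemma 3.2.** There is an integer $n\le CR^6$ such that the following hold.

(i) For each $v\in V$ with $\|v\|\le R$ and each integer $L\ge1$, there is a subspace $E(v,L)$ of dimension at most $L^n$ with
$$
\operatorname{dist}(u,E(v,L))\le2\|F(u)\|+20R\Big(\frac{\|u-v\|}{4R}\Big)^L\qquad\text{for }\|u\|\le R .
$$

(ii) There are an integer $\ell\ge1$ and a constant $A$, depending on $V$ and the data, with $\operatorname{dist}(u,S)\le A\|F(u)\|^{1/\ell}$ for $\|u\|\le R$.

*Proof.* Choose $n\le CR^6$ with $\gamma_n\le1/(220R)$, and write $\Pi=\Pi_n$ and $Q=I-\Pi$. Complexify $V$ and $B$, which at most doubles the constant in (3.3). For $p$ in the range of $\Pi$ with $\|p\|<8R$, consider
$$
T_p(q)=Q\big(\phi-B(c+p+q,p+q)\big)
$$
on the ball $\|q\|\le2R$ in the range of $Q$. We have $\|T_p(q)\|\le R+2\gamma_n(11R)(10R)\le2R$. The Lipschitz constant of $T_p$ is at most $42R\gamma_n\le\frac12$.

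The fixed point $q(p)$ is a uniform limit of polynomials in $p$. Thus $\Psi(p)=p+q(p)$ is holomorphic, bounded by $10R$, and real for real $p$. For $\|u\|\le R$ we have $Qu-T_{\Pi u}(Qu)=QF(u)$, and so
$$
\|u-\Psi(\Pi u)\|\le2\|F(u)\|.\tag{3.8}
$$

(i) Let $E(v,L)$ be the span of the Taylor coefficients of $\Psi$ at $\Pi v$ of degree less than $L$. There are at most $L^n$ of them. By Cauchy's estimate, the homogeneous term of degree $j$, evaluated at $\Pi u$, has norm at most $10R(\|u-v\|/4R)^j$. Since $\|u-v\|\le2R$, summing over $j\ge L$ and using (3.8) proves (i).

(ii) The map $h(p)=F(\Psi(p))$ takes values in $\Pi V$ and is real analytic. Its real zero set is $\Pi S$, and $\Psi$ maps $\Pi S$ onto $S$. Łojasiewicz's inequality [5, §6] states that, on a compact subset of its domain, a real analytic map with a nonempty zero set satisfies
$$
\operatorname{dist}(p,h^{-1}(0))^\ell\le A'\|h(p)\|
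$$
for some $\ell$ and $A'$. Apply it on the ball $\|p\|\le R$. By (3.8), $\|h(\Pi u)\|\le CR\|F(u)\|$. Since $\Psi$ is Lipschitz and $F$ is bounded on the balls in question, a second use of (3.8) gives (ii). ∎

## 4. The accelerated Picard iteration for NSE

Call $u\in Z_k$ *admissible at step $k$* if
$$
\|u\|\le R\qquad\text{and}\qquad\|P_kF(u)\|\le\eta\|F(u)\|.\tag{4.1}
$$
Thus $u$ nearly solves the Galerkin equations on the span of the history. The algorithm keeps an *anchor* $v_k$, which is the last iterate that halved the residual, and moves as little as possible from it.

**Algorithm 4.1 (Accelerated Picard iteration).**

*Step 0.* Choose any $u_0\in V$, compute $G(u_0)$, and set $v_1=u_0$.

*Step $k\ge1$.* Let $\delta_k=\|w(v_k)\|$.

- [a.] Let $u_k$ be an admissible point of $Z_k$ nearest to $v_k$.
- [b.] Compute $G(u_k)$.
- [c.] If $\|w_k\|\le\delta_k/2$, set $v_{k+1}=u_k$. Otherwise set $v_{k+1}=v_k$.

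If $w_k=0$, stop, and set $u_j=v_j=u_k$ for all $j>k$.

For quantitative rates we use a condition number. We say that the problem is *$\mu$-regular*, where $\mu\ge1$, if
$$
\|F'(u)y\|\ge\|y\|/\mu\quad\text{for all }y\in V,\quad\text{whenever }\|u\|\le R\text{ and }\|F(u)\|\le1/\mu.\tag{4.2}
$$
By Lemma 3.2(ii) and compactness of $S$, such a $\mu$ exists when all solutions are nonsingular. For the continuous Dirichlet problem this is the case for an open dense set of forces [10].

**Theorem 4.2 (Global superlinear convergence).** Let $\nu>0$, $f$, $V$ and $u_0$ be arbitrary. Algorithm 4.1 is well defined and has the following properties.

(a) For $0<\varepsilon\le1$, the number of steps $k\ge1$ with $\|w_k\|\ge\varepsilon$ is at most
$$
N(\varepsilon)=\min\Big\{C\big(R^3/\varepsilon\big)^6,\ \big(2+\log(1/\varepsilon)\big)^{CR^6}\Big\}.
$$

(b) There are a solution $\bar u\in S$ and a number $\beta>0$ such that $\|u_k-\bar u\|\le k^{-\beta k}$ for all large $k$.

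(c) If the problem is $\mu$-regular, then $\|u_k-\bar u\|\le k^{-k/200}$ for all $k\ge C(\mu R^4)^{24}$.

Part (b) is of interest for the continuous problem, since in finite dimensions the algorithm terminates. The constants in (a) and (c) do not depend on $V$. We have not tried to optimize the exponents.

**Remark 4.3 (Cost).** Each step contains one Picard solve. In coordinates on $Z_k$, the residual $F$ is a quadratic polynomial with coefficients in $V$. Updating these coefficients takes $O(k)$ Stokes solves with a fixed matrix. Once their inner products are known, step [a.] minimizes a quadratic in at most $k+1$ variables, under one quadratic and one quartic constraint. The algorithms of [3] solve this problem in a number of operations that depends only on $k$, though exponentially.

Part (a) holds for any choice of admissible points. If only (a) is wanted, any solution of $P_kF(u)=0$ in $Z_k$ will do, and the Stokes solves are unnecessary.

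We prepare the proof with four results. Call step $k\ge1$ of a mixing sequence *informative* if
$$
\|u_k\|\le R\qquad\text{and}\qquad\operatorname{dist}(w_k,Z_k)\ge\eta\|w_k\|>0 .
$$

**Lemma 4.4.** The admissible set is compact and nonempty. If $u_k$ is admissible and $w_k\neq0$, then step $k$ is informative.

*Proof.* Compactness is clear. On the sphere $\|u\|=R$ we have $(F(u),u)=\|u\|^2-(\phi,u)>0$. By Brouwer's theorem, $P_kF$ has a zero in the corresponding ball of $Z_k$, and this zero is admissible.

If $u_k$ is admissible, (3.7) gives
$$
\|w_k\|^2\le\|P_kF(u_k)\|\|w_k\|+\|F(u_k)\|\operatorname{dist}(w_k,Z_k)\le\tfrac12\|w_k\|^2+3R\|w_k\|\operatorname{dist}(w_k,Z_k).
$$
This is the required inequality. ∎

The next lemma is the source of superlinear convergence.

**Lemma 4.5.** Let $\mathcal I$ be a set of $m$ informative steps of a mixing sequence. Suppose that there are $A\ge1$ and a finite-dimensional subspace $E$ with
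$$
\operatorname{dist}(u_k,E)\le A\|w_k\|\qquad\text{for }k\in\mathcal I .
$$
Put $D=(1+\dim E)^2$. If $m\ge\max\{4D,\,C(R^2A)^{24}\}$, then
$$
\min_{k\in\mathcal I}\|w_k\|\le R\,m^{-m/(24D)} .
$$

*Proof.* Let $\varepsilon$ denote the minimum, and put $g_k=G(u_k)/\|w_k\|$ for $k\in\mathcal I$. Then $\|g_k\|\le R/\varepsilon$. By (2.1), $g_k$ is at distance at least $\eta$ from the span of the earlier $g_j$.

Let $p_k$ be the orthogonal projection of $u_k$ onto $E$. By (3.4),
$$
G(u_k)=\big[\phi-B(c+p_k,p_k)\big]-\big[B(c+u_k,G(u_k)-p_k)+B(u_k-p_k,p_k)\big].
$$
The first bracket lies in the space $E_1$ spanned by $\phi$, $B(c,E)$ and $B(E,E)$, which has dimension at most $D$. The second bracket has norm at most
$$
\big(2R(A+1)+RA\big)\|w_k\|\le5RA\|w_k\|.
$$
By (3.3), its distance from $\Pi_nV$ is at most $5RA\gamma_n\|w_k\|$.

Take $n=\lfloor m/4\rfloor$ and $E_2=E_1+\Pi_nV$. Then $m-D-n\ge m/2$, and $\gamma_n\le Cm^{-1/6}\le1$. Lemma 2.2 gives
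$$
1\le(R/\varepsilon)^D\big(60R^2A\,\gamma_n^{1/2}\big)^m\le(R/\varepsilon)^D\,m^{-m/24},
$$
where the last inequality uses the lower bound on $m$. ∎

**Proposition 4.6.** Let $0<\varepsilon\le1$. Any mixing sequence has at most $N(\varepsilon)$ informative steps with $\|w_k\|\ge\varepsilon$.

*Proof.* Consider $m$ such steps, and let $e_k$ be the unit vector in the direction of $(I-P_k)G(u_k)$. These vectors are orthonormal. By (2.1), (3.4) and (3.1),
$$
\eta\varepsilon\le(G(u_k),e_k)\le|(\phi,e_k)|+CR^2\omega(e_k).
$$
Take fourth powers and sum. Bessel's inequality and (3.2) give $m(\eta\varepsilon)^4\le CR^8m^{1/3}$, which is the first bound.

For the second, take $L=\lceil1+\log(1/\varepsilon)\rceil$ and $E=E(0,L)$ from Lemma 3.2. At each step under consideration,
$$
\operatorname{dist}(u_k,E)\le6R\|w_k\|+20R\,4^{-L}\le26R\|w_k\|.
$$
Lemma 4.5 applies with $D\le4L^{2n}$ and yields
$$
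m\le\max\{16L^{2n},\ CR^{72},\ 96L^{2n}\log(R/\varepsilon)\}.
$$
Since $n\le CR^6$ and $L\le2+\log(1/\varepsilon)$, the second bound follows. ∎

Proposition 4.6 also applies to classical Anderson acceleration, at any depth and any Reynolds number. If its residuals stay above $\varepsilon$, then at all but $N(\varepsilon)$ steps either the iterate leaves the ball of radius $R$ or the residual is nearly contained in $Z_k$. Condition (4.1) excludes both events.

**Lemma 4.7.** Suppose that the problem is $\mu$-regular. If $v\in Z_k$ and
$$
\delta:=\|w(v)\|\le\delta_*:=(10^4\mu^2R^3)^{-1},
$$
then some point admissible at step $k$ lies within distance $100\mu R^2\delta$ of $v$.

*Proof.* We may assume $\delta>0$. Put $\rho=100\mu R^2\delta$, so that $\rho\le1/(100\mu R)$. Since $\|v\|\le\kappa+\delta$, the ball of radius $\rho$ about $v$ lies in $\{\|u\|\le R\}$. Also $\|F(v)\|\le3R\delta\le1/\mu$, so (4.2) applies at $v$.

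For $y\in Z_k$ with $\|y\|=\rho$, write $F(v+y)=F'(v)y+t(y)$, where $t(y)=F(v)+B(y,y)$. Then
$$
\|t(y)\|\le3R\delta+\rho^2\le\frac{0.04\rho}{\mu R},\qquad \eta\|F(v+y)\|\ge\frac{0.16\rho}{\mu R}.
$$
Suppose that no such point $v+y$ is admissible. Then $\|P_kF(v+y)\|>\|t(y)\|$ on the sphere. The homotopy $P_kF(v+y)-\theta P_kt(y)$, $0\le\theta\le1$, therefore has no zero there. At $\theta=1$ it is a linear map, which must be invertible and so has degree $\pm1$. Hence $P_kF$ vanishes at a point of the ball, and that point is admissible. ∎

*Proof of Theorem 4.2.* Lemma 4.4 shows that the algorithm is well defined and that every step before termination is informative. Proposition 4.6 then gives (a).

*Step 1: a sufficient condition for convergence.* Suppose that, for some $A_0\ge1$ and some integers $\ell,k_0\ge1$,
$$
\|u_k-v_k\|\le A_0\delta_k^{1/\ell}\qquad\text{for all }k\ge k_0.\tag{4.3}
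$$
By (a), $w_k\to0$, and therefore $\delta_k\to0$. Each change of anchor moves it by at most $A_0\delta_k^{1/\ell}$ and at least halves $\delta_k$. The anchors thus converge to a point $\bar u$ with $w(\bar u)=0$. Since $1-2^{-1/\ell}\ge1/(2\ell)$, for $k\ge k_0$ we have
$$
\|v_k-\bar u\|\le2\ell A_0\delta_k^{1/\ell},\qquad\|u_k-\bar u\|\le3\ell A_0\delta_k^{1/\ell}.\tag{4.4}
$$
At step $k$, either $\delta_{k+1}=\delta_k<2\|w_k\|$, or else $v_{k+1}=u_k$ and $\delta_{k+1}=\|w_k\|$. In both cases
$$
\|u_k-\bar u\|\le6\ell A_0\|w_k\|^{1/\ell}\quad(k\ge k_0),\qquad\qquad\delta_k\le2\min_{1\le j<k}\|w_j\|.\tag{4.5}
$$

*Step 2: proof of (c).* By (a), some $j\le N(\delta_*/2)+1$ has $\|w_j\|<\delta_*/2$. Hence $\delta_k\le\delta_*$ for all $k\ge k_0$, where $k_0\le C(\mu^2R^6)^6$. As $v_k\in Z_k$, Lemma 4.7 gives (4.3) with $\ell=1$ and $A_0=100\mu R^2$.

Let $k\ge C(\mu R^4)^{24}$ be a step before termination. By (4.5), Lemma 4.5 applies to the steps $k_0,\dots,k-1$, with $E=\operatorname{span}\{\bar u\}$ and $A=600\mu R^2$. There are at least $k/2$ of these steps, and $D\le4$. Together with (4.4) and (4.5), this gives
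$$
\|u_k-\bar u\|\le600\mu R^3(k/2)^{-k/192}\le k^{-k/200},
$$
provided $C$ is large enough.

*Step 3: (4.3) holds for all data.* We may assume that the algorithm does not terminate. Let $Z$ be the closure of $\bigcup_kZ_k$, and let $P$ be the orthogonal projection onto $Z$. The equation $PF(u)=0$ for $u\in Z$ is the problem of §3.2 with $V$ replaced by $Z$. Let $S_Z$ be its solution set. Applying Lemma 3.2(ii) in $Z$ and using (3.7), we find $A_0$ and $\ell$ such that
$$
\operatorname{dist}(v_k,S_Z)\le A_0\delta_k^{1/\ell}\qquad\text{for large }k.\tag{4.6}
$$

We claim that, for large $k$, the point $P_ku^*$ is admissible for every $u^*\in S_Z$. Put
$$
\omega_k=\sup\{\omega(e):e\in Z,\ e\perp Z_k\}.
$$
Any sequence of unit vectors $e_k\in Z\cap Z_k^\perp$ tends weakly to zero, and hence tends to zero in $L^2$. Therefore $\omega_k\to0$.

Let $u=P_ku^*$ and $e=u^*-u$. Then $\|u\|\le\kappa$, and since $PF(u^*)=0$,
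$$
PF(u)=-e-P\big[B(c+u,e)+B(e,u^*)\big].
$$
By (3.1), the bracket has norm at most $CR\omega_k\|e\|$. As $P_ke=0$, we obtain
$$
\|P_kF(u)\|\le CR\omega_k\|e\|,\qquad\|F(u)\|\ge(1-CR\omega_k)\|e\|.
$$
This proves the claim.

Finally, $v_k\in Z_k$ implies $\|P_ku^*-v_k\|\le\|u^*-v_k\|$. The choice of $u_k$ therefore gives $\|u_k-v_k\|\le\operatorname{dist}(v_k,S_Z)$, and (4.6) yields (4.3).

*Step 4: proof of (b).* By Steps 1 and 3, the iterates converge to some $\bar u\in S$, and (4.4) and (4.5) hold. Take $E=E(\bar u,\ell)$ from Lemma 3.2(i), now applied in $V$. By (4.5), for $k\ge k_0$,
$$
\operatorname{dist}(u_k,E)\le6R\|w_k\|+20R\Big(\frac{6\ell A_0}{4R}\Big)^\ell\|w_k\|.
$$
Thus a single finite-dimensional space satisfies the hypothesis of Lemma 4.5 at all late steps. That lemma and (4.5) give $\delta_k\le2R(k/2)^{-k/(48D)}$ for large $k$. Substitution into (4.4) proves (b). ∎

Algorithm 4.1 keeps its whole history. For regular problems this is not necessary.

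**Theorem 4.8 (Global linear convergence with bounded depth).** Suppose that the problem is $\mu$-regular. Restart Algorithm 4.1 from the new anchor whenever the anchor changes. Then, for every initial guess, each cycle has at most $C(\mu^2R^6)^6$ steps and at least halves the residual. The iterates converge $r$-linearly to a solution.

*Proof.* Consider a cycle with anchor $v$ and $\delta=\|w(v)\|>0$. Every step before its last is informative and has $\|w_k\|>\delta/2$. If $\delta>\delta_*$, Proposition 4.6 gives the bound.

Suppose that $\delta\le\delta_*$. Lemma 4.7 gives $\|u_k-v\|\le100\mu R^2\delta$. Define $e_k$ as in Proposition 4.6. Since $G(v)\in Z_k$, relations (3.5), (3.6) and (3.1) imply
$$
\eta\delta/2\le(G(u_k)-G(v),e_k)\le CR^2\omega(e_k)\|u_k-v\|\le C\mu R^4\delta\,\omega(e_k).
$$
By (3.2), there are at most $C(\mu R^5)^6$ such steps. Once $\delta\le\delta_*$, the iterates satisfy (4.3) with $\ell=1$, and (4.4) gives $r$-linear convergence. ∎

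## 5. Comparison with continuation in the Reynolds number

Continuation follows solutions from large to small viscosity, using at least one linear solve per step. Exponential lower bounds are known for fixed points of general maps given by an oracle [14]. We prove one for continuation applied to the NSE itself.

In this section $\Omega=\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ carries normalized measure. The space $V$ is the divergence-free subspace of $X$, and $\|\cdot\|_{-1}$ is the norm of $V'$. Variables are unscaled, new notation is local to the section, and $\lesssim$ hides absolute constants. Put
$$
\mathcal R(u;\nu,c,f)=-\nu\Delta u+(c+u)\cdot\nabla u-f .
$$

**Theorem 5.1 (Exponentially long continuation).** For each $n\ge1$ there are $c\in\mathbb R^3$ and a trigonometric polynomial $f$ such that $|c|$, $\|f\|_2$ and the degree of $f$ are at most $(n+1)^C$, and the following holds. Let $(\nu_j,u_j)\in[\frac12,1]\times V$, $0\le j\le J$, satisfy
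$$
\nu_0=1,\qquad\nu_J=\tfrac12,\qquad\|\mathcal R(u_j;\nu_j,c,f)\|_{-1}\le\tfrac14,\qquad\|u_{j+1}-u_j\|_2\le1 .
$$
Then $J\ge2^n$.

The viscosities need not be monotone, so the theorem covers arclength continuation and branch switching. It also shows that every path of solutions from $\nu=1$ to $\nu=\frac12$ has $L^2$ length at least $2^n-1$. On the same data, Theorem 4.2(a) reaches residual $\frac14$ at $\nu=\frac12$ with polynomially many linear solves.

The proof makes every approximate solution obey a prescribed finite system of equations. The first step uses forced short waves to create a strong dispersive term. This is a form of the anisotropic kinetic alpha effect [11], and we use Beltrami waves as De Lellis and Székelyhidi do in [25]. The point needed here is that the reduction holds for all approximate solutions, however large.

### 5.1. Dispersion generated by forced waves

Let $m$ be a positive integer and $N=m^2$. Put
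$$
\zeta_1=(N,0,m),\quad\zeta_2=(0,N,m),\quad\zeta_{-j}=-\zeta_j,\quad\lambda=|\zeta_j|,\quad\xi_j=\zeta_j/\lambda .
$$
Choose unit vectors $\beta_j\in\mathbb C^3$ with $i\xi_j\times\beta_j=\beta_j$ and $\beta_{-j}=\bar\beta_j$. For $\tau\in[1,2]$ and $A>0$, set
$$
c=\frac{\tau\lambda^2}{m}(0,0,1),\qquad f_A=A\lambda^2\sum_{j=\pm1,\pm2}\beta_je^{i\zeta_j\cdot x},\qquad\Lambda=\frac{2\tau A^2}{(1+\tau^2)^2\lambda}.\tag{5.1}
$$
Thus $A^2$ is comparable to $\Lambda N$. Finally, let
$$
\mathcal Dz=(\partial_1z_1,\partial_2z_2,0),\qquad\sigma(t)=\frac1{1+t^2}.
$$

**Lemma 5.2.** Let $\Lambda$ be sufficiently large, $N\ge\Lambda^{10}$ and $\|g\|_{-1}\le\Lambda$. If $\|\mathcal R(u;1,c,f_A+g)\|_{-1}\le1$, then there is $z\in V$ with $\|u-z\|_{-1}\le1$ and
$$
\|-\Delta z+(c+z)\cdot\nabla z+\Lambda\mathcal Dz-g\|_{-1}\le2 .
$$

*Proof. Step 1: wave amplitudes.* For $z\in V$, put $T=-\Delta+(c+z)\cdot\nabla$. By the Lax–Milgram theorem, for $j=1,2$ there is a unique complex function $a_j\in H^1$ with
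$$
Ta_j+\lambda^2\big(1+i\tau+i\xi_j\cdot z/\lambda\big)a_j=\lambda^2 .\tag{5.2}
$$
Put $a_{-j}=\bar a_j$. Since $z\in L^6$, elliptic regularity gives first $a_j\in W^{2,3/2}$ and then $a_j\in H^2$. We claim that
$$
|a_j|\le1,\qquad N\|\nabla a_j\|_2+\|\nabla^2a_j\|_2+\|\nabla a_j\|_4^2\lesssim\|z\|.\tag{5.3}
$$
Multiplying (5.2) by $2\bar a_j$ and taking real parts gives $(T+\lambda^2)(|a_j|^2-1)\le0$. Testing with $(|a_j|^2-1)_+$ proves the first bound. Testing (5.2) with $-\Delta\bar a_j$ and taking real parts gives
$$
\|\Delta a_j\|_2^2+\lambda^2\|\nabla a_j\|_2^2\le\|z\|\big(\|\nabla a_j\|_4^2+\lambda\|\nabla a_j\|_2\big).
$$
The Gagliardo–Nirenberg inequality $\|\nabla a\|_4^2\lesssim\|a\|_\infty\|\Delta a\|_2$ completes the proof of (5.3).

*Step 2: decomposition.* Define
$$
W=A\sum_ja_j\beta_je^{i\zeta_j\cdot x},\qquad Y=\lambda^{-1}\operatorname{curl}W=W+\frac A\lambda\sum_j(\nabla a_j\times\beta_j)e^{i\zeta_j\cdot x}.
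$$
Then $Y\in V$, and $\|Y\|\lesssim AN+(A/N)\|z\|$ by (5.3). The energy estimate gives $\|u\|\lesssim AN$. As $A/N$ is small, the map $z\mapsto u-Y$ preserves a ball of radius $O(AN)$ in $V$. It is weakly continuous on that ball, by (5.3), compact embedding and uniqueness in (5.2). The Schauder–Tychonoff theorem gives $z$ with $u=z+Y$ and $\|z\|\lesssim AN$.

We have $\|Y\|_{-1}\le\lambda^{-1}\|W\|_2\le1$. The residual of $u$ equals
$$
(Tz-g)+Y\cdot\nabla z+(TY-f_A)+\operatorname{div}(Y\otimes Y).\tag{5.4}
$$

*Step 3: terms linear in the waves.* We sum over repeated component indices. For $v\in V$,
$$
\int(Y\cdot\nabla z)\cdot v=\lambda^{-1}\int W\cdot(\nabla v_l\times\nabla z_l).
$$
Since $f_A=\lambda^{-1}\operatorname{curl}f_A$ and $\nabla\cdot z=0$, we also have
$$
TY-f_A=\lambda^{-1}\operatorname{curl}(TW-f_A)-\lambda^{-1}\partial_l(\nabla z_l\times W).
$$
By (5.2),
$$
TW-f_A=-2iA\sum_j(\zeta_j\cdot\nabla a_j)\beta_je^{i\zeta_j\cdot x}.
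$$
It follows from (5.3) that the two middle terms of (5.4) are $O(A\|z\|/N)$ in $V'$.

*Step 4: the wave stress.* By (5.3), $\|Y\otimes Y-W\otimes W\|_2\lesssim A^2N^{-2}\|z\|$. Moreover,
$$
W\otimes W-\tfrac12|W|^2I=\frac{A^2}2\sum_{j,l}a_ja_l\,K_{jl}\,e^{i(\zeta_j+\zeta_l)\cdot x},\qquad K_{jl}=\beta_j\otimes\beta_l+\beta_l\otimes\beta_j-(\beta_j\cdot\beta_l)I .
$$
Two eigenfields $v,v'$ of curl with the same eigenvalue satisfy $v\cdot\nabla v'+v'\cdot\nabla v=\nabla(v\cdot v')$. Hence $K_{jl}(\zeta_j+\zeta_l)=0$.

Let $l\ne-j$ and $\zeta=\zeta_j+\zeta_l$, so that $|\zeta|\ge N$. For every frequency $q$,
$$
|K_{jl}q|\lesssim\min\{|q|,|q-\zeta|\}\le2|q||q-\zeta|/N .
$$
By Parseval's identity, the divergence of the $(j,l)$ term is $O(A^2\|\nabla(a_ja_l)\|_2/N)$ in $V'$, which is $O(A^2N^{-2}\|z\|)$.

For the remaining terms, $K_{j,-j}=-\xi_j\otimes\xi_j$. By (5.2), for $j=1,2$,
$$
\big|a_j-(1+i\tau+i\xi_j\cdot z/\lambda)^{-1}\big|\le\lambda^{-2}|Ta_j|.
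$$
Using (5.3), $|c|\lesssim N^{3/2}$ and $\|z\|\lesssim AN$, we obtain
$$
A^2\big\||a_j|^2-\sigma(\tau+\xi_j\cdot z/\lambda)\big\|_2\lesssim\frac\Lambda N\big(N^{1/2}+\|z\|^{1/2}\big)\|z\|\lesssim\Lambda^{5/4}N^{-1/4}\|z\|.
$$

*Step 5: the energy estimate.* Since $N\ge\Lambda^{10}$, all the errors above are $O(\Lambda^{-5/4}\|z\|)$. Thus
$$
\|Tz+\Sigma(z)-g\|_{-1}\le1+O(\Lambda^{-5/4}\|z\|),\qquad\Sigma(z)=-A^2\sum_{j=1,2}\xi_j\,(\xi_j\cdot\nabla)\,\sigma(\tau+\xi_j\cdot z/\lambda).
$$
The stress does no work. Indeed, with $s=\xi_j\cdot z$, the function $\sigma(\tau+s/\lambda)\,\xi_j\cdot\nabla s$ is a derivative, so $\langle\Sigma(z),z\rangle=0$. Testing with $z$ now improves the bound on $z$ to $\|z\|\lesssim\Lambda$.

Finally, $\Lambda=-A^2\sigma'(\tau)/\lambda$, and $\xi_1,\xi_2$ are within $O(N^{-1/2})$ of the first two coordinate vectors. Taylor's theorem gives
$$
\|\Sigma(z)-\Lambda\mathcal Dz\|_{-1}\lesssim A^2N^{-2}\|z\|_4^2+\Lambda N^{-1/2}\|z\|\lesssim\Lambda^{-3}.
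$$
This proves the lemma. ∎

### 5.2. Reduction to a finite system

For $k\in\mathbb Z^2\setminus\{0\}$, let $\chi_k=i(-k_2,k_1,0)e^{i(k_1x_1+k_2x_2)}$. For $y\in V$, put $\psi_k=|k|^{-2}\int y\cdot\bar\chi_k$. Direct calculation gives
$$
\langle\mathcal Dy,\bar\chi_k\rangle=ik_1k_2(k_1+k_2)\psi_k,\tag{5.5}
$$
$$
\langle\chi_a\cdot\nabla\chi_b+\chi_b\cdot\nabla\chi_a,\bar\chi_{a+b}\rangle=(a_1b_2-a_2b_1)(|a|^2-|b|^2).\tag{5.6}
$$
We call $k$ *resonant* if it lies on one of the three lines $k_1k_2(k_1+k_2)=0$.

Let $P$ be a large integer. Let $H$ be a real square matrix of order at most $P/4$, with absolute row sums at most $100$. Choose distinct odd integers $t_i\in[P,2P]$, one for each row, and put
$$
h_i^1=(t_i,0),\qquad h_i^2=(0,-t_i),\qquad h_i^3=(-t_i,t_i),\qquad q_{il}=h_i^3-h_l^1 .
$$
For $\Gamma>0$, define
$$
U=2\operatorname{Re}\sum_{i,l}\frac{2t_i^2H_{il}}{\Gamma\,t_l(t_i+t_l)}\chi_{q_{il}},\qquad g_0=2\operatorname{Re}\sum_i\Gamma t_i^2\chi_{h_i^1},\qquad f=f_A+\Lambda\mathcal DU+g_0.\tag{5.7}
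$$

**Lemma 5.3.** Let $m=P^{501}$, $\tau\in[1,2]$, $\Lambda\in[P^{100},6P^{100}]$ and $\Gamma\in[P^5,4P^5]$. If $\|\mathcal R(u;1,c,f)\|_{-1}\le1$, then the numbers
$$
s_i=\frac1{\Gamma t_i^2}\operatorname{Re}\int u\cdot\bar\chi_{h_i^1}
$$
satisfy $s_i=\sigma((Hs)_i)+O(P^{-2})$.

*Proof.* We have $\|U\|_\infty\lesssim P^{-3}$, $\|U\|\lesssim P^{-2}$ and $\|g_0\|_{-1}\lesssim P^{15/2}$. Apply Lemma 5.2 with $g=\Lambda\mathcal DU+g_0$, and write $z=U+y$. Since $c\cdot\nabla U=0$,
$$
-\Delta y+(c+y)\cdot\nabla y+(U\cdot\nabla y+y\cdot\nabla U)+\Lambda\mathcal Dy=g_0+r,\qquad\|r\|_{-1}\le3.\tag{5.8}
$$
Testing with $y$ gives $\|y\|\le L:=P^8$.

We first show that only resonant modes matter. Let $y'$ be $y$ minus its average in $x_3$. Testing (5.8) with $\partial_3^{-1}y'$ gives $|c|\|y'\|_2^2\lesssim\Lambda^2$, so that $\|y'\|_2\lesssim\Lambda^{-4}$. The horizontal part of the average is $\sum_k\psi_k\chi_k$. For nonresonant $k$, testing with $\bar\chi_k$ and using (5.5) gives $|\psi_k|\lesssim L^2|k|^2/\Lambda$. Use this for $|k|\le L^2$, and use $\|y\|\le L$ for larger $k$. With $y^\flat=\sum_{k\text{ resonant}}\psi_k\chi_k$, we obtain
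$$
\|(y_1,y_2,0)-y^\flat\|_2\lesssim L^{10}/\Lambda+1/L\lesssim1/L.\tag{5.9}
$$

Now test (5.8) with $t_i^{-4}\bar\chi_{h_i^j}$, and abbreviate $\psi_i^j=\psi_{h_i^j}$. The terms containing $c$ and $\Lambda$ vanish. The other advective terms involve only the horizontal components of $y$. By (5.9), replacing $y$ by $y^\flat$ in them costs $O(P^{-2})$. The term $r$ also contributes $O(P^{-2})$.

Parallel wave vectors do not interact, by (5.6). The only nonparallel resonant pair with sum $h_i^j$ consists of the negatives of the other two vectors $h_i^{j'}$. The resulting coefficients in (5.6) are $t_i^4$, $-t_i^4$ and $0$ for $j=1,2,3$. For $j=1,2$, the terms containing $U$ are $O(P^{-2}\|U\|_\infty L)=O(P^3)$. Therefore
$$
\psi_i^1+\overline{\psi_i^2\psi_i^3}=\Gamma+O(P^3),\qquad\psi_i^2-\overline{\psi_i^1\psi_i^3}=O(P^3).
$$
Eliminating $\psi_i^2$ and dividing by $1+|\psi_i^3|^2$ gives
$$
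\psi_i^1/\Gamma=\sigma(|\psi_i^3|)+O(P^{-2}).\tag{5.10}
$$

For $j=3$, we need the resonant vectors of the form $h_i^3\mp q_{i'l}$. Their first coordinate is odd, and their coordinates sum to $\pm t_l$. They are therefore resonant only if their second coordinate $t_i\mp t_{i'}$ vanishes. The only possibility is $h_i^3-q_{il}=h_l^1$. Its coefficient in (5.6) is $-2t_i^2t_l(t_i+t_l)$, so (5.7) gives
$$
4\psi_i^3-4\sum_lH_{il}\psi_l^1/\Gamma=O(P^{-2}).\tag{5.11}
$$

By (5.10), $\psi_i^1/\Gamma$ is real up to $O(P^{-2})$. Since $\|u-z\|_{-1}\le1$ and $U$ has no resonant modes, $\psi_i^1/\Gamma=s_i+O(P^{-2})$. Equations (5.10) and (5.11) now give the result. ∎

### 5.3. Proof of the lower bound

*Proof of Theorem 5.1.* Let $H$ have order $n+2$, with
$$
(Hs)_1=0,\qquad(Hs)_2=s_1/2,\qquad(Hs)_{i+1}=20s_i-10s_1\quad(2\le i\le n+1).
$$
Let $P$ be a sufficiently large constant multiple of $n+2$. Define $c$ and $f$ by (5.1) and (5.7), with $m=P^{501}$, $\tau=1$, $\Lambda=P^{100}$ and $\Gamma=P^5$. These data have polynomial size.

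Let $\theta=1/\nu\in[1,2]$. Then
$$
\mathcal R(\theta u;1,\theta c,\theta^2f)=\theta^2\,\mathcal R(u;\nu,c,f).
$$
The pair $(\theta c,\theta^2f)$ again has the form (5.1), (5.7), with parameters
$$
\tau'=\theta,\quad A'=\theta^2A,\quad\Gamma'=\theta^2\Gamma,\quad\Lambda'=\frac{4\theta^5}{(1+\theta^2)^2}\Lambda,\quad H'=\rho H,\quad\rho=\frac{(1+\theta^2)^2}{4\theta}.
$$
These lie in the ranges of Lemma 5.3, and $\rho$ increases from $1$ to $25/8$. Applying that lemma to $\theta u_j$ at each point of the chain gives numbers $s_i$ with
$$
|s_i-\sigma(\rho(Hs)_i)|\le10^{-3}.
$$
In particular $|s_1-1|\le10^{-3}$. The products
$$
\theta s_i=\frac{1}{P^5t_i^2}\operatorname{Re}\int u_j\cdot\bar\chi_{h_i^1}
$$
change by at most $P^{-6}$ from one point of the chain to the next. Hence the ratios $r_i=s_i/s_1$ change by at most $1/100$ per step.

Call an interval of indices a *crossing* of $r_i$ if $r_i\le\frac13$ at one end and $r_i\ge\frac23$ at the other. Since $\sigma(1/2)=0.8$ and $\sigma(25/16)<0.3$, the whole chain is a crossing of $r_2$.

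For $2\le i\le n+1$ we have $\rho(Hs)_{i+1}=10\rho s_1(2r_i-1)$. At both ends of a crossing of $r_i$, this number has modulus at least $3.3$, and so $r_{i+1}\le\frac13$. At some interior index, $|r_i-\frac12|\le\frac1{200}$. There the modulus is at most $0.32$, and so $r_{i+1}\ge\frac23$.

Every crossing of $r_i$ thus splits into two crossings of $r_{i+1}$. The chain splits into $2^n$ crossings of $r_{n+2}$, and hence $J\ge2^n$. ∎

## 6. Conclusions

Mixing Picard iterates can solve the steady NSE at every Reynolds number and from every initial guess. Skew-symmetry of the nonlinear term supplies a combination whose residual points out of the current search space, and compactness limits how often such a residual can be large. The convergence is superlinear even at singular and non-isolated solutions. The number of linear solves needed for a given residual is polynomial in the Reynolds number, whereas continuation can need exponentially many.

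These results concern Algorithm 4.1. For the classical least-squares coefficients, Proposition 4.6 identifies the possible causes of failure but does not exclude them. We have not tested the method numerically, and its practical value will depend on how well local solvers handle step [a.]. We also leave open whether Theorem 5.1 holds in two dimensions or in a fixed bounded domain with no-slip walls.
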